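\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A global version of Grozman's theorem\\ for multilinear maps on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

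\begin{abstract}
Let $X$ be a smooth affine variety. When $X$ is the circle $\Spec\nc[z,z^{-1}]$, Iohara and Mathieu found all equivariant bilinear maps between tensor density modules, differential or not. We treat every $X$, every number of arguments and all tensor modules, twisted by arbitrary flat bundles. The equivariant maps are expressed in terms of the equivariant differential operators. This requires only periods if $\dim X\geq 2$, and iterated integrals, or an algebraic substitute for them, if $\dim X=1$. For the circle we obtain a basis and a dimension formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We first recall what is known, then state the results, and finally indicate how they are proved.

\subsection{The theorem of Iohara and Mathieu:}

Let $X$ be a smooth connected affine variety over $\nc$ of dimension $d\geq1$. Let $A$ be its ring of functions, $\bW=\Der A$ its Lie algebra of vector fields, and $\omega$ the module of $d$-forms. A rational $GL_d$-module $V$ defines the module $T(V)$ of tensor fields of type $V$. On the torus $(\nc^*)^d$ we allow any finite dimensional $\mathfrak{gl}_d$-module $V$, the Lie derivative being written in the coordinates $\log z_i$. A {\it tensor module} is a $\bW$-module $T(V)\otimes_AE$, where $E$ is an algebraic vector bundle with a flat connection. It is {\it untwisted} if $E=A$. On the {\it circle} $\nc^*$, with $z=e^t$, the basic examples are the tensor density modules
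$$\Omega^\delta_u=\bigoplus_{x\in u}\nc\,e^{xt}(dt)^\delta,\qquad \delta\in\nc,\ u\in\nc/\nz.$$

Grozman \cite{G} classified the equivariant bilinear {\it differential} operators between tensor fields in every dimension. For results with more arguments, see \cite{FF,B}. These are local questions. On the circle, Iohara and Mathieu \cite{IM} removed the assumption that the map is differential. Let $\rho:\Omega^1_u\to\Omega^0_u$ be $d^{-1}$ if $u\neq0$, and the residue if $u=0$.

\bigskip
{\bf Iohara--Mathieu Theorem.} {\it The equivariant bilinear maps between the modules $\Omega^\delta_u$ are spanned by the differential ones, their compositions with $\rho$, and one further map $\Theta_\infty:\Omega^1_0\times\Omega^1_0\to\Omega^0_0$, which satisfies $d\Theta_\infty(\alpha,\beta)=\Res(\alpha)\beta-\Res(\beta)\alpha$.}
\bigskip

Their proof uses weight spaces and a determinant computed by machine. It is specific to the circle and to two arguments.

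The closest other result is due to \v Cap and Slov\'ak \cite{CS}. On an oriented $C^\infty$ manifold of dimension $\geq2$, they showed that the separately continuous equivariant multilinear maps on compactly supported sections are built from natural operators and integrals. Their tools are supports and the kernel theorem, which are not available on algebraic varieties. On the affine line, Chen, Su, Wu and Xiao \cite{CSWX} show that equivariant multilinear maps between densities are differential. They also meet integrals over ordered regions when the target is itself a tensor product. On the circle, Feigin, Kanel-Belov and Khoroshkin \cite{FKK} prove that tensor products of density modules are Noetherian.

\subsection{The results:}\label{results}

Let $M_i=T(V_i)\otimes_AE_i$, $1\leq i\leq n$, and $P$ be tensor modules. We determine
$$\B=\Hom_\bW(M_1\otimes\dots\otimes M_n,P).$$
Write $M_0=\Hom_A(P,\omega)=T(V_0)\otimes_AE_0$. Let $B\subset\{0,\dots,n\}$ be a non-empty subset with least element $o$. Denote by $\cN(B)$ the space of multilinear differential operators
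$$\prod_{i\in B\setminus o}T(V_i)\longrightarrow\Hom_A(T(V_o),\omega)$$
{\it on the formal disc} which are equivariant under formal vector fields. An operator without arguments is an invariant field. The space $\cN(B)$ depends only on the $V_i$, and for irreducible $V_i$ and $|B|\leq3$ it is given by \cite{G}.

As is well known \cite{KMS}, an element $D\in\cN(B)$ is given by one formula in all coordinate systems, so it defines an equivariant operator on $X$. It acts on twisted modules as well, partial derivatives being replaced by covariant ones. For $m=(m_i)$, let $D(m)$ be its value on $(m_i)_{i\in B\setminus o}$. Put
$$\omega_D(m)=\langle D(m),m_o\rangle\in\omega\otimes_AE_B,$$
where $E_B$ is the tensor product over $A$ of the $E_i$, $i\in B$.

If $X$ is a curve, choose free generators $\gamma_1,\dots,\gamma_b$ of $\pi_1(X)$. For $1$-forms $\alpha_i$ and for $x$ in the universal cover, Chen's iterated integral \cite{C} is
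$$I_\gamma(\alpha_1,\dots,\alpha_r)(x)=\int_{x<t_1<\dots<t_r<\gamma x}\alpha_1(t_1)\cdots\alpha_r(t_r),$$
taken along any path from $x$ to $\gamma x$. It equals $1$ if $r=0$. On the circle we write $I$ for $I_\gamma$, where $\gamma t=t+2\pi i$.

Below, $\pi=\{B_0,\dots,B_k\}$ runs over the partitions of $\{0,\dots,n\}$, with $0\in B_0$, and $D_j\in\cN(B_j)$.

\bigskip
{\bf Main Theorem.} {\it

(i) Let $d\geq2$ and let the modules be untwisted. Then
$$\B\simeq\bigoplus_\pi\ \cN(B_0)\otimes\bigotimes_{j=1}^k\big(\cN(B_j)\otimes H_d(X,\nc)\big),$$
the maps being $m\mapsto D_0(m)\prod_j\int_{c_j}\omega_{D_j}(m)$ with $c_j\in H_d(X,\nc)$.

(ii) Let $d=1$ and let the modules be untwisted. Then $\B$ consists of the single-valued linear combinations of the maps
$$m\mapsto D_0(m)\,I_{\gamma_1}(\cdots)\cdots I_{\gamma_b}(\cdots),$$
where the forms $\omega_{D_1}(m),\dots,\omega_{D_k}(m)$ are distributed in any order among the $b$ integrals.

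(iii) Let $X$ be the circle, $M_i=\Omega^{\delta_i}_{u_i}$ and $P=\Omega^\delta_u$. If $u\neq\sum u_i$, then $\B=0$. Otherwise the maps
$$m\mapsto D_0(m)\,I\big(\omega_{D_1}(m),\dots,\omega_{D_k}(m)\big)$$
form a basis of $\B$, where $B_1,\dots,B_k$ are taken in all orders and $D_j$ runs over a basis of $\cN(B_j)$. Hence
$$\dim\B=\sum_\pi\,(|\pi|-1)!\prod_{B\in\pi}\dim\cN(B).$$}

Theorems 1, 2 and 3 are more general. They allow any flat bundles, including irregular ones, and also modules which are not tensor modules, such as jet modules.

The Iohara--Mathieu Theorem is the case $n=2$ of (iii), so it gets a proof without machine computation. We also show that, among untwisted bilinear maps, $\Theta_\infty$ has no analogue on any other variety. On a curve with $b\geq1$, its analogue has $b+1$ arguments.

Two things are not done here. We do not compute the local spaces $\cN(B)$ for $|B|>3$. We also do not treat the deformations of $\Omega^0_0$ and $\Omega^1_0$ considered in \cite{IM}, which are not modules over the functions.

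\subsection{About the proofs:}

The equivariant maps are governed by one $D$-module on $X^{n+1}$. Away from the small diagonal it is a product of modules of the same kind in fewer variables (Section 1). An Euler vector field shows that the part carried by the diagonal splits off (Section 2). This yields a direct sum indexed by partitions, and reduces the problem to the case where all arguments are twisted $d$-forms (Section 3). That case is solved in Section 4 for $d\geq2$ and in Section 5 for $d=1$.

Describing coinvariants of vector fields by a $D$-module is an idea of Etingof and Schedler \cite{ES}. Factorization on the powers of $X$ comes from Beilinson and Drinfeld \cite{BD}, and it was applied to Gelfand--Fuchs cohomology by Hennion and Kapranov \cite{HK}. The Euler field is used as in the usual proof of Kashiwara's theorem.

\section{Geometric modules and $D$-modules}

\subsection{Definitions and standard facts}

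All varieties are affine, so we work with global sections. We write $\cO_Y$, $\Der Y$ and $D_Y$ for the functions, vector fields and differential operators on $Y$. At a closed point $p$ with ideal $\fm_p$, a module $M$ has fibre $M|_p$ and completion $\widehat M$. Unadorned tensor products are over $\nc$.

Let $Y=X^I$, where $I$ is a finite non-empty set of integers. A field $\xi\in\bW$ gives a field $\xi^{(i)}$ on the $i$-th factor, and we set $\xi_Y=\sum_i\xi^{(i)}$. An {\it $(\cO_Y,\bW)$-module} is a module over $\cO_Y$ and over $\bW$ such that $\xi.(fm)=\xi_Y(f)m+f\,\xi.m$. A right $D_Y$-module is one, with $\xi.m=-m\xi_Y$.

An $(A,\bW)$-module $M$ is called {\it geometric} if it is finitely generated and projective over $A$, and if for all $p$ and $s$ we have
\begin{equation}\label{cont}
(\fm_p^{s'}\bW).M\subset\fm_p^sM\quad\text{for }s'\gg0.
\end{equation}
Tensor modules are geometric, and the class is stable under $\otimes_A$ and $\Hom_A$. (By \cite{BR}, finite generation implies the other conditions. We do not use this.) For geometric modules $(M_i)_{i\in I}$, the product $M^I=\bigotimes_iM_i$ is an $(\cO_Y,\bW)$-module.

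A {\it flat bundle} is a left $D_X$-module which is finitely generated over $A$. We use the following facts.

\begin{enumerate}
\item[(A)] \cite[\S\S1.2, 1.4, 3.2]{HTT} A flat bundle $L$ is projective over $A$, we have $\widehat L\simeq\widehat A\otimes L|_p$ as $D_X$-modules, and the de Rham cohomology $H^*(X,L)$ is finite dimensional. The right $D_X$-modules finitely generated over $A$, or {\it right flat bundles}, are the modules $\Lambda=\omega\otimes_AL$, and $\Lambda/\Lambda\bW=H^d(X,L)$. If $Q,Q'$ are right $D_Y$-modules, then $\Hom_{\cO_Y}(Q,Q')$ is a left $D_Y$-module, with $(\eta\phi)(m)=\phi(m\eta)-\phi(m)\eta$ for $\eta\in\Der Y$.

\item[(B)] (Kashiwara, \cite[Theorem 1.6.1]{HTT}) For a closed embedding $s:Y'\to Y$ of smooth varieties, $s_*$ is an equivalence from $D_{Y'}$-modules to $D_Y$-modules supported on $s(Y')$.

\item[(C)] (Deligne \cite{D}) Flat bundles with regular singularities are stable under tensor products, duals, quotients and extensions. Horizontal holomorphic maps between them are algebraic. Their de Rham cohomology is the cohomology of the associated local system.
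\end{enumerate}

\subsection{The module $\cD(M)$}

For an $(\cO_Y,\bW)$-module $M$, let $\cD(M)$ be the quotient of $M\otimes_{\cO_Y}D_Y$ by the right $D_Y$-submodule generated by the elements
$$r(\xi,m)=\xi.m\otimes1+m\otimes\xi_Y.$$
For any right $D_Y$-module $Q$, we have $\Hom_{D_Y}(\cD(M),Q)=\Hom_{\cO_Y,\bW}(M,Q)$.

Let $q:Y=Y'\times Z\to Y'$ be the projection on some of the factors. For a right $D_Y$-module $G$, set $q_*G=G\otimes_{D_Z}\cO_Z=G/G\Der Z$. If $s$ is a section of $q$, then $q_*s_*\simeq\mathrm{id}$. So on modules supported on $s(Y')$, the functor $q_*$ is the equivalence inverse to $s_*$.

\begin{lemma}\label{adj}
Let $Q$ be a right $D_{Y'}$-module. Composition with $M\to q_*\cD(M)$ gives
$$\Hom_{D_{Y'}}(q_*\cD(M),Q)=\Hom_{\cO_{Y'},\bW}(M,Q).$$
Let $M$ be finitely generated over $\cO_Y$, and let $J$ be the ideal of $s(Y')$. Then $\Hom_{D_Y}(\cD(M),s_*Q)$ is the subspace of maps which kill $J^rM$ for some $r$.
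\end{lemma}

\begin{proof}
The right adjoint of $q_*$ is $Q\mapsto Q^\flat=\Hom_\nc(\cO_Z,Q)$. The $\cO_Y$-linear maps $\psi:M\to Q^\flat$ correspond to the $\cO_{Y'}$-linear maps $\phi:M\to Q$ by $\psi(m)(f)=\phi(fm)$. By the Leibniz rule, $\psi$ is equivariant iff $\phi$ is. This proves the first assertion.

An inverse equivalence is a right adjoint. Hence $s_*Q$ is the $J$-power torsion submodule of $Q^\flat$, and the second assertion follows.
\end{proof}

\subsection{Factorization}

For a decomposition $I=I'\sqcup I''$ into non-empty sets, let $U(I',I'')$ be the set of $y\in Y$ with $y_i\neq y_j$ for all $i\in I'$ and $j\in I''$. These open sets cover the complement of the small diagonal $\Delta\simeq X$.

\begin{lemma}\label{fact}
If the $M_i$ are geometric, the natural surjection $\cD(M^I)\to\cD(M^{I'})\otimes\cD(M^{I''})$ is an isomorphism over $U(I',I'')$.
\end{lemma}

\begin{proof}
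Write $r=r'+r''$, where $\xi$ acts only on the factors in $I'$ in $r'$, and only on those in $I''$ in $r''$. The kernel is generated by the classes of the $r'(\xi,m)$.

All these elements lie in $F=M^I\otimes_{\cO_Y}D_Y^{\leq1}$, which is a finitely generated right $\cO_Y$-module. Since $r(\xi,m)f=r(\xi,fm)$, the span $R$ of the $r(\xi,m)$ is an $\cO_Y$-submodule of $F$.

Fix $y\in U(I',I'')$ and $s\geq0$. Choose $\chi\in A$ congruent to $1$ at the $y_i$, $i\in I'$, and to $0$ at the $y_j$, $j\in I''$, to a sufficiently high order. By (\ref{cont}),
$$r(\chi\xi,m)-r'(\xi,m)=r'((\chi-1)\xi,m)+r''(\chi\xi,m)\in F\fm_y^s.$$
So the class of $r'(\xi,m)$ lies in $\bigcap_s(F/R)\fm_y^s$. By Krull's intersection theorem, it vanishes near $y$.
\end{proof}

\section{Modules supported on the diagonal}

In this section $|I|\geq2$, $J$ is the ideal of $\Delta$, and $c=d(|I|-1)$ is the codimension of $\Delta$. Let $\fg_0\subset\Der Y$ be the $\cO_Y$-span of the fields $\xi_Y$. It is a Lie subalgebra and it preserves $J$.

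\subsection{The Euler field}

The module of $1$-forms on $X$ is projective and generated by exact forms. So there are finitely many $f_a\in A$ and $\xi_a\in\bW$ with $dg=\sum_a\xi_a(g)\,df_a$ for all $g\in A$. Fix $o\in I$ and set
$$\theta=\sum_a\big((f_a\xi_a)_Y-f_a(y_o)(\xi_a)_Y\big)=\sum_{a,i}\big(f_a(y_i)-f_a(y_o)\big)\xi_a^{(i)}\in\fg_0.$$
We have $\theta(\cO_Y)\subset J$, and $\theta$ fixes the generators $g(y_i)-g(y_o)$ of $J$ modulo $J^2$. Therefore
\begin{equation}\label{euler}
(\theta-j)J^j\subset J^{j+1}\quad\text{for all }j\geq0.
\end{equation}

\begin{lemma}\label{eigen}
Let $K$ be a left $D_Y$-module supported on $\Delta$. Then $\theta-s$ is bijective on $K$ for each integer $s>-c$.
\end{lemma}

\begin{proof}
Let $K_j$ be the subspace killed by $J^j$, so that $K=\bigcup K_j$. In local coordinates we have
$$\theta=\sum_l\theta_l\partial_l=\sum_l\partial_l\circ\theta_l-\sum_l\partial_l(\theta_l),$$
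with $\theta_l\in J$ and $\sum_l\partial_l(\theta_l)\equiv c$ modulo $J$. Hence $\theta=-c$ on $K_1$. For $v\in K_{j+1}$ and $f\in J^j$, we get from (\ref{euler})
$$f\theta v=\theta(fv)-\theta(f)v=-(c+j)fv.$$
Thus $\theta$ preserves $K_{j+1}$ and acts as $-(c+j)$ on $K_{j+1}/K_j$.
\end{proof}

\begin{lemma}\label{lift}
Let $\fg=\fg_0$, or let $\fg=\Der Y$ and $d\geq2$. Let $0\to K\to G\to F\to0$ be an exact sequence of left $D_Y$-modules with $K$ supported on $\Delta$. Then the map of invariants $G^\fg\to F^\fg$ is bijective.
\end{lemma}

\begin{proof}
By Lemma \ref{eigen}, an element of $F^\fg$ has a unique lift $e\in G$ with $\theta e=0$. It remains to show that the $\cO_Y$-linear map $\lambda:\fg\to K$, $\eta\mapsto\eta e$, is zero. Note that $\lambda([\theta,\eta])=\theta\lambda(\eta)$. Since $\fg$ is finitely generated over $\cO_Y$, we have $\lambda(J^r\fg)=0$ for some $r$.

For $j\geq-1$, let $T^j$ be the space of vector fields $\eta$ with $\eta(J^l)\subset J^{l+j}$ for all $l\geq0$, where $J^{-1}=\cO_Y$. By (\ref{euler}), $(\ad\theta-j)T^j\subset T^{j+1}$. We have $\fg\subset T^{j_0}$, where $j_0=0$ in the first case and $j_0=-1$ in the second. In both cases $j_0>-c$.

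Since $T^s\subset J^s\Der Y$, the Artin--Rees lemma gives $\fg\cap T^s\subset J^r\fg$ for large $s$. Hence, for $\eta\in\fg$,
$$\prod_{j=j_0}^{s-1}(\theta-j)\,\lambda(\eta)=\lambda\Big(\prod_{j=j_0}^{s-1}(\ad\theta-j)\,\eta\Big)=0.$$
By Lemma \ref{eigen}, $\lambda(\eta)=0$.
\end{proof}

\subsection{The case of right flat bundles}

\begin{lemma}\label{split}
Let $(\Lambda_i)_{i\in I}$ be right flat bundles, and let $K$ be a right $D_Y$-module supported on $\Delta$.

(i) We have $\Hom_{D_Y}(\cD(\Lambda^I),K)=0$, and any exact sequence $0\to K\to G\to\cD(\Lambda^I)\to0$ splits.

(ii) If $d\geq2$, the natural map $\cD(\Lambda^I)\to\Lambda^I$ is an isomorphism.
\end{lemma}

\begin{proof}
The functor $H=\Hom_{\cO_Y}(\Lambda^I,-)$ from right to left $D_Y$-modules is exact, and $H(K)$ is supported on $\Delta$. Moreover
$$H(Q)^{\fg_0}=\Hom_{D_Y}(\cD(\Lambda^I),Q),\qquad H(Q)^{\Der Y}=\Hom_{D_Y}(\Lambda^I,Q).$$
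So Lemma \ref{lift} gives (i). For $d\geq2$ it also shows that any extension of $\Lambda^I$ by $K$ splits.

For a single factor we have $\cD(\Lambda)=\Lambda$, because $A$ and $\bW$ generate $D_X$. By induction and Lemma \ref{fact}, the kernel of the surjection in (ii) is supported on $\Delta$. It is therefore a direct summand, so it is zero by (i).
\end{proof}

\section{Reduction to forms of top degree}

\subsection{Decomposition of $\cD(M^I)$}

Let $(M_i)_{i\in I}$ be geometric modules, and let $B\subset I$ have least element $o$. Let $J_B$ be the ideal of the small diagonal of $X^B$, and let $Q$ be a right $D_X$-module. An equivariant map $M^B\to Q$ is called {\it local} if it is $A$-linear in the factor $M_o$ and kills $J_B^rM^B$ for some $r$. This is the same as an equivariant multilinear differential operator from the $M_i$, $i\in B\setminus o$, to $\Hom_A(M_o,Q)$.

A partition $\pi$ of $B$ defines a diagonal embedding $s_\pi:X^\pi\to X^B$. It is a section of the projection $q_\pi$ on the least elements of the blocks. Suppose that local maps $\phi_C:M^C\to\Lambda_C$ are given for $C\in\pi$, and set $\Lambda^\pi=\bigotimes_{C\in\pi}\Lambda_C$. By Lemma \ref{adj}, the composite $M^B\to\Lambda^\pi\to\cD(\Lambda^\pi)$ defines a morphism
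$$\Phi_\pi:\cD(M^B)\to s_{\pi*}\cD(\Lambda^\pi).$$

\begin{lemma}\label{dec}
There are right flat bundles $\Lambda_B$ and local maps $\phi_B:M^B\to\Lambda_B$, for all non-empty $B\subset I$, with the following properties.

(i) Each local map $M^B\to Q$ is the composite of $\phi_B$ and a unique $D_X$-linear map $\Lambda_B\to Q$.

(ii) The map $(\Phi_\pi):\cD(M^B)\to\bigoplus_\pi s_{\pi*}\cD(\Lambda^\pi)$ is an isomorphism, where $\pi$ runs over the partitions of $B$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. The $\Phi_\pi$ with $|\pi|\geq2$ are already defined, and they give a morphism
$$\Phi':\cD(M^B)\to G:=\bigoplus_{|\pi|\geq2}s_{\pi*}\cD(\Lambda^\pi).$$
If $|B|=1$, then $G=0$ and the first two steps are empty.

{\it Step 1: $\Phi'$ is an isomorphism outside $\Delta$.} Let $B=B'\sqcup B''$ and $U=U(B',B'')$. The summand indexed by $\pi$ vanishes over $U$, unless $\pi=\pi'\sqcup\pi''$ for partitions $\pi'$ of $B'$ and $\pi''$ of $B''$. Consider the square
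$$\begin{array}{ccc}
\cD(M^B)&\longrightarrow&\bigoplus_{\pi=\pi'\sqcup\pi''}s_{\pi*}\cD(\Lambda^\pi)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\cD(M^{B'})\otimes\cD(M^{B''})&\longrightarrow&\bigoplus_{\pi',\pi''}s_{\pi'*}\cD(\Lambda^{\pi'})\otimes s_{\pi''*}\cD(\Lambda^{\pi''}).
\end{array}$$
It commutes, since under Lemma \ref{adj} both composites correspond to the maps $\bigotimes_{C\in\pi}\phi_C$. The bottom arrow is an isomorphism by induction. The vertical arrows are isomorphisms over $U$ by Lemma \ref{fact}, applied to the $M_i$ and to the $\Lambda_C$. Hence so is the top arrow.

{\it Step 2: splitting.} Let $K$ be any right $D_{X^B}$-module supported on $\Delta$, and let $|\pi|\geq2$. An extension of $s_{\pi*}\cD(\Lambda^\pi)$ by $K$ is supported on $s_\pi(X^\pi)$. So (B) and Lemma \ref{split}(i), applied on $X^\pi$, show that $\Hom(G,K)=0$ and that each extension of $G$ by $K$ splits.

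The cokernel of $\Phi'$ is supported on $\Delta$, hence it is zero. The kernel $K$ of $\Phi'$ is supported on $\Delta$, hence $\cD(M^B)\simeq G\oplus K$.

{\it Step 3: definition of $\Lambda_B$.} Let $s$ and $q$ be the maps attached to the partition $\{B\}$. Set $\Lambda_B=q_*K$, so that $K=s_*\Lambda_B=s_*\cD(\Lambda_B)$. By Lemma \ref{adj}, the projection $\cD(M^B)\to K$ corresponds to a local map $\phi_B:M^B\to\Lambda_B$. This gives (ii). Since $\Hom(G,s_*Q)=0$, Lemma \ref{adj} also gives (i).

It remains to see that $\Lambda_B$ is finitely generated over $A$. The image of $M^B$ generates $q_*\cD(M^B)$ over $D_X$, so the image of $\phi_B$ generates $\Lambda_B$. This image is stable under $A$ and $\bW$, so $\phi_B$ is onto. Thus $\Lambda_B$ is a quotient of some $M^B/J_B^rM^B$, which is finitely generated over $A$.
\end{proof}

We write $\Lambda_B=\omega\otimes_AL(B)$, where $L(B)$ is a flat bundle.

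\begin{lemma}\label{tensor}
If $M_i=T(V_i)\otimes_AE_i$ for $i\in B$, then $L(B)=E_B\otimes\cN(B)^*$, and the components of $\phi_B$ are the maps $\omega_D$, $D\in\cN(B)$.
\end{lemma}

\begin{proof}
Fix $p\in X$. By Lemma \ref{dec}(i) and (A), the space of local maps $M^B\to\widehat\omega$ is $(L(B)|_p)^*$. On the other hand, a local map is a differential operator, so it extends by continuity to the completions. The extension is equivariant under all formal vector fields, because $\bW$ is dense among them. The connections on the $\widehat E_i$ are trivial. Hence the same space equals $(E_B|_p)^*\otimes\cN(B)$.

It follows that $\cN(B)$ is finite dimensional, and that the morphism $\Lambda_B\to\omega\otimes_AE_B\otimes\cN(B)^*$ defined by the $\omega_D$ is bijective on each fibre.
\end{proof}

\subsection{The reduction theorem}

Let $M_1,\dots,M_n$ and $P$ be geometric modules. Set $M_0=\Hom_A(P,\omega)$ and $I=\{0,\dots,n\}$. For $0\in B_0$, we view $\phi_{B_0}$ as a differential operator
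$$\psi_{B_0}:M^{B_0\setminus0}\to P\otimes_AL(B_0).$$

\begin{thm}\label{thm1}
For any left $D_X$-module $E$, and in particular for $E=A$, we have
\begin{multline*}
\Hom_\bW(M_1\otimes\dots\otimes M_n,\,P\otimes_AE)\\
\simeq\bigoplus_\pi\Hom_\bW\big(\Lambda_{B_1}\otimes\dots\otimes\Lambda_{B_k},\,\Hom_A(L(B_0),E)\big),
\end{multline*}
where $\pi=\{B_0,\dots,B_k\}$ runs over the partitions of $I$, with $0\in B_0$. An element $F$ of the summand $\pi$ corresponds to the map
$$m\mapsto\big\langle F(\phi_{B_1}(m),\dots,\phi_{B_k}(m)),\,\psi_{B_0}(m)\big\rangle.$$
\end{thm}

\begin{proof}
Let $q$ denote the projection of $X^I$ on the factor $0$, and also that of $X^\pi$ on the factor $B_0$. The former factors through $q_\pi$. So Lemma \ref{dec}(ii) gives $q_*\cD(M^I)\simeq\bigoplus_\pi q_*\cD(\Lambda^\pi)$. By Lemma \ref{adj},
$$\Hom_{A,\bW}(M^I,\omega\otimes_AE)\simeq\bigoplus_\pi\Hom_{A,\bW}(\Lambda^\pi,\omega\otimes_AE),$$
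where $A$ acts on $M_0$ and on $\Lambda_{B_0}$. We conclude with the identity
$$\Hom_{A,\bW}(M\otimes N,Q)=\Hom_\bW(N,\Hom_A(M,Q)).\qedhere$$
\end{proof}

\section{Determination of $\B$ when $\dim X\geq2$}

Let $\mathrm{Diff}(B_0)$ be the space of equivariant multilinear differential operators from the $M_i$, $i\in B_0\setminus0$, to $P$. By Lemma \ref{dec}(i), it equals $\Hom_{D_X}(\Lambda_{B_0},\omega)$.

\begin{thm}\label{thm2}
Let $d\geq2$, and let $M_1,\dots,M_n$ and $P$ be geometric modules. Then
$$\B\simeq\bigoplus_\pi\ \mathrm{Diff}(B_0)\otimes\bigotimes_{j=1}^kH^d(X,L(B_j))^*.$$
The element $D\otimes\ell_1\otimes\dots\otimes\ell_k$ corresponds to $m\mapsto D(m)\prod_j\ell_j(\phi_{B_j}(m))$.
\end{thm}

\begin{proof}
The summand $\pi$ in Theorem \ref{thm1} is $\Hom_{D_X}(q_*\cD(\Lambda^\pi),\omega)$. By Lemma \ref{split}(ii) and (A),
$$q_*\cD(\Lambda^\pi)=q_*\Lambda^\pi=\Lambda_{B_0}\otimes\bigotimes_{j=1}^kH^d(X,L(B_j)).\qedhere$$
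\end{proof}

Part (i) of the Main Theorem follows from Theorem \ref{thm2}, Lemma \ref{tensor} and Grothendieck's comparison theorem $H^d(X,A)\simeq H^d(X,\nc)$.

\section{Determination of $\B$ when $\dim X=1$}

Let $X$ be a curve. For a flat bundle $L$, set $\Omega L=\omega\otimes_AL$. The action on it is $\xi.\alpha=\nabla(i_\xi\alpha)$. By Theorem \ref{thm1}, it remains to find the equivariant maps
$$\Omega L_1\times\dots\times\Omega L_k\to E$$
for flat bundles $L_1,\dots,L_k$ and $E$. For $B\subset\{1,\dots,k\}$, let $L_B$ be the tensor product over $A$ of the $L_i$, $i\in B$. Tensor products of sections are written as products.

\subsection{Maps with one function among the arguments}

\begin{lemma}\label{one}
Let $E$ be any left $D_X$-module. Each equivariant multilinear map $G:L_1\times\Omega L_2\times\dots\times\Omega L_k\to E$ can be uniquely written as
$$G(f,\alpha_2,\dots,\alpha_k)=G_0(\alpha_2,\dots,\alpha_k)(f)+\sum_{j=2}^kG_j(\alpha_2,\dots,f\alpha_j,\dots,\alpha_k),$$
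where $G_0$ is equivariant with values in $\Hom_A(L_1,E)$, and the $G_j$ are equivariant with values in $E$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm1} and Lemma \ref{tensor} with $P=A$. The modules $M_i$ are twisted densities, of degree $\delta_1=0$ and $\delta_i=1$ for $i=0,2,\dots,k$. By equivariance under translations and dilations, an element of $\cN(B)$ has constant coefficients and is homogeneous of order $1-\sum_{i\in B}\delta_i$.

So $\cN(B)=0$ if $B$ contains two indices other than $1$. For $j\neq1$, the spaces $\cN(\{j\})$ and $\cN(\{1,j\})$ are spanned by the operator of order zero. Finally $\cN(\{1\})=0$, since no non-zero $1$-form is invariant. The partitions which contribute therefore consist of singletons and one pair $\{1,j\}$, with $j\in\{0,2,\dots,k\}$.
\end{proof}

\subsection{Chen systems}

Fix $p\in X$. For a flat bundle $L$, set $H(L)=\Omega L/\nabla(\fm_pL)$. Its dimension is
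$$h(L)=\rk L-\dim H^0(X,L)+\dim H^1(X,L).$$
A {\it Chen system} for $L_1,\dots,L_k$ consists of vector spaces $Z_B$, for non-empty $B\subset\{1,\dots,k\}$, and of multilinear maps
$$\kappa:\Omega L_{B_1}\times\dots\times\Omega L_{B_r}\to Z_{B_1\cup\dots\cup B_r},$$
for all sequences of $r\geq1$ disjoint non-empty subsets, with two properties.

\begin{enumerate}
\item[(a)] If the section $f$ vanishes at $p$, then
$$\kappa(\dots,\alpha,\nabla f,\beta,\dots)=\kappa(\dots,\alpha,f\beta,\dots)-\kappa(\dots,\alpha f,\beta,\dots).$$
The term with $f\beta$ is omitted if $\nabla f$ comes last, and the term with $\alpha f$ is omitted if $\nabla f$ comes first.
\item[(b)] For $r=1$, the induced map $H(L_B)\to Z_B$ is bijective.
\end{enumerate}

Choose a point $\tilde p$ over $p$ in the universal cover $\widetilde X$. Parallel transport from $\tilde p$ trivializes all flat bundles on $\widetilde X$. So $I_\gamma(\alpha_1,\dots,\alpha_r)$ is defined for twisted forms, as a holomorphic function on $\widetilde X$ with values in the tensor product of the fibres at $p$. The map $I_\gamma$ is $\bW$-equivariant, because the local flow of a field $\xi\in\bW$ commutes with $\gamma$ and iterated integrals are natural under pull-back.

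\begin{lemma}\label{chen}
(i) If the $L_i$ have regular singularities, the values at $\tilde p$ of $(I_{\gamma_1},\dots,I_{\gamma_b})$ form a Chen system, with $Z_B=(L_B|_p)^b$.

(ii) A Chen system exists for arbitrary flat bundles.
\end{lemma}

\begin{proof}
{\it First assertion.} Property (a) is obtained by integrating $\nabla f$ between the two neighbouring variables, as $f$ vanishes at $\tilde p$ and at $\gamma\tilde p$. By (C) and the five lemma, $H(L_B)$ is the first cohomology of the pair $(X,p)$ with coefficients in the local system of $L_B$. Since $X$ retracts on the loops $\gamma_1,\dots,\gamma_b$, property (b) follows.

{\it Second assertion.} We adapt Chen's construction of formal connections \cite{C}. Choose complements $Z_B$ of $\nabla(\fm_pL_B)$ in $\Omega L_B$. Note that $\nabla$ is injective on $\fm_pL_B$. Set $g(\,)=1$. With $B=B_1\cup\dots\cup B_r$, define $g(\alpha_1,\dots,\alpha_r)\in\fm_pL_B$ and $\kappa(\alpha_1,\dots,\alpha_r)\in Z_B$ inductively by
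\begin{multline*}
\nabla g(\alpha_1,\dots,\alpha_r)+\kappa(\alpha_1,\dots,\alpha_r)\\
=g(\alpha_1,\dots,\alpha_{r-1})\alpha_r-\sum_{s=1}^{r-1}\kappa(\alpha_1,\dots,\alpha_s)\,g(\alpha_{s+1},\dots,\alpha_r).
\end{multline*}
Property (b) is clear.

To prove (a), fix $B_1,\dots,B_r$. Let $R$ be the algebra of polynomials in non-commuting letters $t_1,\dots,t_r$, where words with a repeated letter are zero, and the coefficient of $t_{i_1}\cdots t_{i_s}$ lies in $L_{B_{i_1}\cup\dots\cup B_{i_s}}$. Let $R_+$ be the part without constant term. For $\alpha\in\Omega R_+$, consider the equation
$$\nabla\mathbf g=\mathbf g\,\alpha-\mathbf k\,\mathbf g,$$
where $\mathbf g\in1+\fm_pR_+$ and $\mathbf k\in\Omega R_+$ has its coefficients in the spaces $Z_B$. By induction on the length of words, it has a unique solution. By the definition of $g$ and $\kappa$, this solution is $\mathbf g=\sum g(\alpha,\dots,\alpha)$ and $\mathbf k=\sum\kappa(\alpha,\dots,\alpha)$, summed over the number of arguments.

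Fix an index $a$. Take $\alpha=\sum_{i\neq a}\alpha_it_i$ and $u=1+ft_a$, with $f\in\fm_pL_{B_a}$. Then $(\mathbf gu,\mathbf k)$ is the solution for
$$\alpha'=u^{-1}\alpha u+u^{-1}\nabla u=\alpha+(\nabla f)t_a+\alpha\,ft_a-ft_a\,\alpha.$$
Hence $\sum\kappa(\alpha',\dots,\alpha')=\mathbf k$, which does not involve $t_a$. The vanishing of the coefficient of $t_1\cdots t_r$ is exactly (a).
\end{proof}

\subsection{The forms invariant under the stabilizer of a point}

Set $\bW_p=\fm_p\bW$. By the Poincar\'e--Birkhoff--Witt theorem, $\widehat A$ is coinduced from the trivial $\bW_p$-module. So for any $\bW$-module $N$ and any flat bundle $L$, evaluation at $p$ gives
\begin{equation}\label{frob}
\Hom_\bW(N,\widehat L)=\Hom_{\bW_p}(N,L|_p),
\end{equation}
where $\bW_p$ acts trivially on $L|_p$. Let $\cV(L_1,\dots,L_k)$ be the space of $\bW_p$-invariant multilinear forms on $\Omega L_1\times\dots\times\Omega L_k$.

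Given a Chen system, a {\it monomial} is a product of factors $\ell(\kappa(\alpha_{i_1},\dots,\alpha_{i_r}))$, with linear forms $\ell$, in which each of $\alpha_1,\dots,\alpha_k$ occurs exactly once.

\begin{lemma}\label{span}
For any Chen system, the monomials span $\cV=\cV(L_1,\dots,L_k)$. Moreover
\begin{equation}\label{rank}
\dim\cV=\sum_{\sigma\in\fS_k}\ \prod_{C\text{ cycle of }\sigma}h(L_C).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: the monomials are invariant.} Let $\xi\in\bW_p$ and apply (a) to each term of $\sum_i\kappa(\dots,\nabla(i_\xi\alpha_i),\dots)$. On a curve we have $(i_\xi\alpha)\beta=\alpha(i_\xi\beta)$, so the resulting terms cancel in pairs.

{\it Step 2: an exact sequence.} We use induction on $k$, the case $k=0$ being trivial. Set
$$\cV'=\cV(L_2,\dots,L_k),\qquad\cV_j=\cV(L_2,\dots,L_1\otimes_AL_j,\dots,L_k).$$
The Chen system restricts to each of these families. Let $F\in\cV$. Lemma \ref{one} for $E=\widehat A$, together with (\ref{frob}), gives $G_j\in\cV_j$ such that
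$$F(\nabla f,\alpha_2,\dots,\alpha_k)=\sum_{j=2}^kG_j(\alpha_2,\dots,f\alpha_j,\dots,\alpha_k)\quad\text{for }f\in\fm_pL_1.$$
An invariant form which vanishes for all $f\in\fm_pL_1$ is a term of type $G_0$. So this identity determines the $G_j$, by the uniqueness in Lemma \ref{one}. The $G_j$ all vanish iff $F$ factors through $H(L_1)$ in its first argument. Since $\bW_p$ acts trivially on $H(L_1)$, we get an exact sequence
$$0\to H(L_1)^*\otimes\cV'\to\cV\to\bigoplus_{j=2}^k\cV_j.$$
By (b) and induction, its first term is spanned by monomials.

{\it Step 3: lifting.} A monomial $\mu\in\cV_j$ has one factor $\ell(\kappa(\alpha_{i_1},\dots,\alpha_{i_s},\beta,\dots))$ containing the argument $\beta\in\Omega(L_1\otimes_AL_j)$. Replace this factor by
$$\sum_{l=0}^s\ell\big(\kappa(\alpha_{i_1},\dots,\alpha_{i_l},\alpha_1,\alpha_{i_{l+1}},\dots,\alpha_{i_s},\alpha_j,\dots)\big).$$
We obtain a sum of monomials $F\in\cV$. For $\alpha_1=\nabla f$ with $f\in\fm_pL_1$, the sum telescopes by (a), and $F$ takes the value $\mu(\alpha_2,\dots,f\alpha_j,\dots,\alpha_k)$. So the image of $F$ in $\bigoplus_j\cV_j$ is $\mu$.

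By induction, it follows that the monomials span $\cV$ and that
$$\dim\cV=h(L_1)\dim\cV'+\sum_{j=2}^k\dim\cV_j.$$
The right side of (\ref{rank}) satisfies the same recurrence, as one sees by sorting the permutations according to $\sigma(1)$.
\end{proof}

\subsection{The theorem for curves}

For a $\bW$-module $N$, set $\cI(N)=D_X\otimes_{U(\bW)}N$. This functor is right exact, and $\Hom_\bW(N,E)=\Hom_{D_X}(\cI(N),E)$ for every left $D_X$-module $E$.

Let $w=(w_1,\dots,w_b)$ run over the ways of distributing $1,\dots,k$ into $b$ ordered lists, which may be empty. There are $b(b+1)\cdots(b+k-1)$ of them. Write $\alpha_{w_a}$ for the list of forms indexed by $w_a$, and set
$$I_w(\alpha_1,\dots,\alpha_k)=I_{\gamma_1}(\alpha_{w_1})\otimes\dots\otimes I_{\gamma_b}(\alpha_{w_b}).$$

\begin{thm}\label{thm3}
Let $L_1,\dots,L_k$ and $E$ be flat bundles on the curve $X$, and set $N=\Omega L_1\otimes\dots\otimes\Omega L_k$.

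(i) The module $\cI(N)$ is a flat bundle whose rank is given by (\ref{rank}). Its dual fibre at $p$ is spanned by the monomials of any Chen system. The equivariant maps $N\to E$ are the horizontal bundle maps $\cI(N)\to E$.

(ii) Assume that the $L_i$ and $E$ have regular singularities. Then the equivariant maps $N\to E$ are exactly those sums
$$\sum_wc_w\circ I_w,\qquad c_w\in\Hom(L_1|_p\otimes\dots\otimes L_k|_p,\ E|_p),$$
whose values are single-valued sections of $E$. The $c_w$ are unique.
\end{thm}

\begin{proof}
{\it First assertion.} For $k=0$ we have $\cI(\nc)=A$. Let $k\geq1$ and $N'=\Omega L_2\otimes\dots\otimes\Omega L_k$. Let $N_j$ be obtained from $N'$ by replacing $L_j$ with $L_1\otimes_AL_j$. Lemma \ref{one} holds naturally in $E$, so Yoneda's lemma gives
$$\cI(L_1\otimes N')=\big(L_1\otimes_A\cI(N')\big)\oplus\bigoplus_{j=2}^k\cI(N_j).$$
The cokernel of $\nabla:L_1\to\Omega L_1$ is the finite dimensional trivial $\bW$-module $H^1(X,L_1)$. Hence the sequence
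$$\cI(L_1\otimes N')\to\cI(N)\to H^1(X,L_1)\otimes\cI(N')\to0$$
is exact. By induction, $\cI(N)$ is a flat bundle. By (C), it has regular singularities if the $L_i$ do. Its dual fibre is $\Hom_{D_X}(\cI(N),\widehat A)$, which equals $\cV$ by (\ref{frob}). So Lemma \ref{span} applies.

{\it Second assertion.} Let $\widetilde E$ be the $D_X$-module of holomorphic sections of $E$ on $\widetilde X$. Since $\widetilde X$ is simply connected, evaluation at $\tilde p$ gives
$$\Hom_\bW(N,\widetilde E)=\Hom_{D_X}(\cI(N),\widetilde E)\simeq\cV\otimes E|_p.$$
A product of iterated integrals along one path is the sum of the integrals of the shuffles. So by Lemmas \ref{chen}(i) and \ref{span}, the coordinates of the $I_w$ at $\tilde p$ span $\cV$. Since $h(L_C)=b\rk L_C$, formula (\ref{rank}) reads
$$\dim\cV=b(b+1)\cdots(b+k-1)\prod_i\rk L_i.$$
Hence these coordinates form a basis, and $\Hom_\bW(N,\widetilde E)$ consists of the sums $\sum c_w\circ I_w$, with unique $c_w$. Such a sum is single-valued iff it defines a horizontal holomorphic map $\cI(N)\to E$ on $X$. By (C), that map is algebraic.
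\end{proof}

Part (ii) of the Main Theorem follows from Theorem \ref{thm1}, Lemma \ref{tensor} and Theorem \ref{thm3}(ii).

\section{Conclusion}

We now draw the explicit consequences, starting with the circle.

\begin{cor}
Part (iii) of the Main Theorem holds. In particular $\dim\B$ does not depend on the $u_i$, provided $u=\sum u_i$.
\end{cor}

\begin{proof}
If $u\neq\sum u_i$, the eigenvalues of $z\frac d{dz}$ show that $\B=0$. Assume $u=\sum u_i$ and set $v_j=\sum_{i\in B_j}u_i$ for $j\geq1$. By Theorem \ref{thm1} and Lemma \ref{tensor}, the summand of $\B$ indexed by $\pi$ is
$$\bigotimes_{j=0}^k\cN(B_j)\otimes\Hom_\bW\big(\Omega^1_{v_1}\otimes\dots\otimes\Omega^1_{v_k},\,\Omega^0_{v_1+\dots+v_k}\big).$$
The bundles $\Omega^0_v$ have regular singularities, and $b=1$. A translation of the variables shows that $I(e^{x_1t}dt,\dots,e^{x_kt}dt)$ is a constant multiple of $e^{(x_1+\dots+x_k)t}$. So all the $k!$ maps $I_w$ take values in $\Omega^0_{v_1+\dots+v_k}$. By Theorem \ref{thm3}(ii), they form a basis of the last factor.
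\end{proof}

Let us recover the Iohara--Mathieu Theorem by taking $n=2$. The terms with $k=0$ are the differential operators. On one argument, $I$ is a non-zero multiple of $\rho$, so the terms with $k=1$ are compositions with $\rho$. The terms with $k=2$ occur only for $\Omega^1_{u_1}\times\Omega^1_{u_2}\to\Omega^0_u$, where $\dim\B=2$. If $u_2\neq0$, then $\rho(\alpha)\rho(\beta)$ and $\rho(\alpha\rho(\beta))$ form a basis, and the case $u_1\neq0$ is symmetric. For untwisted forms on any curve we have
\begin{equation}\label{dI}
dI_\gamma(\alpha,\beta)=\Big(\int_\gamma\alpha\Big)\beta-\Big(\int_\gamma\beta\Big)\alpha.
\end{equation}
So for $u_1=u_2=0$, a basis consists of $\rho(\alpha)\rho(\beta)$ and $\Theta_\infty=\frac1{2\pi i}I(\alpha,\beta)$.

Combined with Grozman's list, the next statement classifies the untwisted bilinear maps on all the other varieties.

\begin{cor}
Assume that $X$ is not the circle. Then any equivariant bilinear map between untwisted tensor modules is a linear combination of maps $m\mapsto D_0(m)\prod_j\int_{c_j}\omega_{D_j}(m)$, with $c_j\in H_d(X,\nc)$.
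\end{cor}

\begin{proof}
For $d\geq2$, this is part (i) of the Main Theorem. Let $d=1$. The circle is the only smooth affine curve with $b=1$, and for $b=0$ only the term $k=0$ occurs. So assume $b\geq2$.

By Theorem \ref{thm1}, we must show that an equivariant map $F:\omega^{\otimes k}\to A$ with $k\leq2$ is a sum of products of periods. For $k\leq1$ this is clear from Theorem \ref{thm3}(ii). For $k=2$, we have $I_\gamma(\alpha,\beta)+I_\gamma(\beta,\alpha)=\int_\gamma\alpha\int_\gamma\beta$. So $F=\sum_a\lambda_aI_{\gamma_a}(\alpha,\beta)$ modulo products of periods. Set $\ell=\sum_a\lambda_a\int_{\gamma_a}$. By (\ref{dI}), the form $\ell(\alpha)\beta-\ell(\beta)\alpha$ is exact for all $\alpha,\beta$. As $\dim H^1(X,\nc)\geq2$, this forces $\ell=0$, so all $\lambda_a$ vanish.
\end{proof}

\begin{cor}
Let $X$ be a curve with $b\geq1$. There is an equivariant map $\omega^{\otimes k}\to A$ whose image contains a non-constant function iff $k\geq b+1$.
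\end{cor}

\begin{proof}
Let $\sigma$ run over the permutations of $\{0,\dots,b\}$, and set
$$\Theta_X(\alpha_0,\dots,\alpha_b)=\sum_\sigma\sgn(\sigma)\,I_{\gamma_1}(\alpha_{\sigma(0)},\alpha_{\sigma(1)})\prod_{a=2}^b\int_{\gamma_a}\alpha_{\sigma(a)}.$$
By (\ref{dI}), we have
$$d\Theta_X=-2\sum_\sigma\sgn(\sigma)\,\alpha_{\sigma(0)}\prod_{a=1}^b\int_{\gamma_a}\alpha_{\sigma(a)}.$$
The period of this form along each $\gamma_a$ is a determinant with two equal rows. So $\Theta_X$ is single-valued, and it takes values in $A$ by Theorem \ref{thm3}(ii). If $\alpha_0$ is exact and $\alpha_1,\dots,\alpha_b$ are dual to the $\gamma_a$, then $d\Theta_X=-2\alpha_0$. This settles $k=b+1$. Multiplying by periods gives all larger $k$.

Conversely, let $F$ be such a map with $k$ minimal. Apply Theorem \ref{thm1} to $dF$, with $P=\omega$. As in Lemma \ref{one}, the partitions which contribute consist of singletons and one pair $\{0,i\}$. Hence $dF=\sum_iF_i\,\alpha_i$, where $F_i$ is an equivariant map from the other $k-1$ arguments to $A$. By minimality, the values of $F_i$ are constants. Taking cohomology classes, we see that all $F_i$ vanish whenever the classes of $\alpha_1,\dots,\alpha_k$ are independent. If $k\leq b$, this holds generically, so $dF=0$, a contradiction.
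\end{proof}

\end{document}
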